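\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ff}{\mathsf{f}}
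\newcommand{\eps}{\varepsilon}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\rv}{\mathcal{V}}

\begin{document}

\title{Complexities and vertices of simple modules with few rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C30, 20C20; Secondary 20G05, 20J06}
\keywords{Symmetric groups, complexity, rank varieties, vertices, tilting modules}

\begin{abstract}
We compute the complexity of every simple module of a symmetric group in characteristic $2$ that is labelled by a two-part partition. The tool is a calculus of $\SL_2$ tilting modules equipped with a differential. In odd characteristic $p$, a related argument shows that the vertices of $D^\lambda$ are the defect groups of its block whenever $\lambda$ has fewer than $p$ parts and the numbers $\lambda_i-i$ are distinct modulo $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
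\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\K$ of characteristic $p>0$, and write $D^\lambda$ for the simple $\K\Sy_n$-module attached to a $p$-regular partition $\lambda$ of $n$. Its \emph{complexity} $c(D^\lambda)$ is the polynomial rate of growth of a minimal projective resolution. It is at most the $p$-weight $w$ of $\lambda$, since the defect groups of the block of $D^\lambda$ are the Sylow $p$-subgroups of $\Sy_{pw}$.

The exact value is known for only a few families, and it has remained open even for partitions with two parts, see \cite{LT11,Jia18}. Our main aim is to solve this problem for two parts and $p=2$.

\subsection*{The main results}

Call a partition $(a,b)$ with $a-b\geq 3$ \emph{deficient} if $a$ and $b$ are both odd and at least one of the following holds:
\[
(a,b)\not\equiv(3,1)\bmod 4,\qquad\text{or}\qquad a-b=6\text{ and }b>1.
\]

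\begin{introtheorem}\label{thm:A}
Let $p=2$, let $a>b\geq 0$ and $n=a+b$, and let $w$ be the $2$-weight of $(a,b)$. Then
\[
c\big(D^{(a,b)}\big)=
\begin{cases}
\lfloor n/4\rfloor&\text{if }a-b=1,\\
\lfloor n/4\rfloor+1&\text{if }a-b=2,\\
w-1&\text{if $(a,b)$ is deficient},\\
w&\text{otherwise}.
\end{cases}
\]
\end{introtheorem}

Here $w=(n-3)/2$ if $n$ and $b$ are both odd, and $w=\lfloor n/2\rfloor$ in all other cases. For instance, for $n=16$ we have $w=8$, and the complexities for $b=0,1,\dots,7$ are $8,8,8,7,8,7,8,5$.

In odd characteristic our approach allows more rows, and it detects vertices.

\begin{introtheorem}\label{thm:B}
Let $p$ be odd and $\ell<p$. Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a partition such that $\lambda_1-1,\dots,\lambda_\ell-\ell$ are pairwise incongruent modulo $p$. Then the vertices of $D^\lambda$ are the defect groups of its block.
\end{introtheorem}

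There is no restriction on the weight, and the proof does not use the character of $D^\lambda$.

\subsection*{Where the answer comes from}

Complexity is detected on elementary abelian subgroups. For $p=2$, those of maximal rank in $\Sy_{2w}$ are products of copies of
\[
E_2=\langle(1\,2)\rangle\qquad\text{and}\qquad E_4=\langle(1\,2)(3\,4),(1\,3)(2\,4)\rangle.
\]
One has to decide whether a generic shifted involution has a Jordan block of size one on $D^{(a,b)}$. Theorem \ref{thm:jordan} counts these blocks, and the count is self-similar.

\begin{itemize}
\item \emph{Transpositions.} For $E_2^{\,w}$ it is zero or the dimension of a two-part simple module of $\Sy_{w-1}$. This reads the last binary digit of $b$.
\item \emph{Four-groups.} For $E_4^{\,m}$ with $m\geq2$ and odd $b$ it is zero or twice the dimension of a two-part simple module of $\Sy_{m-2}$. This reads the next digit.
\item \emph{The exception $a-b=6$.} Here the smaller partition would have two equal parts, so it labels a simple module only when it is empty.
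\end{itemize}

\subsection*{On the proofs}

The module $D^\lambda$ is the multiplicity space of the tilting module $T(\lambda)$ in a tensor power $V^{\otimes n}$. For $p=2$, a shifted involution gives a square-zero endomorphism of $V^{\otimes n}$. We cancel its contractible summands, for all $\lambda$ at once. Specialization and Donkin's tensor product formula bound what is left from above. The homology of the endomorphism, which is easy to compute, bounds it from below, and the two bounds agree.

For odd $p$ we use a complex of tilting modules built from a Tate resolution for $\Sy_p$. Its top cohomology on the multiplicity space is one-dimensional, and this rules out all proper relative traces.

\subsection*{Earlier work}

Hemmer--Nakano \cite{HN02} found the support varieties of the completely splittable modules. Lim--Tan \cite{LT11} computed complexities in blocks of weight two for odd $p$, and in Rouquier blocks of weight less than $p$. Certain hooks are treated in \cite{LW22,Wan24}. The closest predecessor of Theorem \ref{thm:A} is the paper of Jiang \cite{Jia18}, which handles some families of two-part partitions by means of generic Jordan types.

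For blocks with abelian defect groups, Theorem \ref{thm:B} is a case of Kn\"orr's theorem \cite{Kno79}. Vertices of simple modules have also been studied in small degrees \cite{DKZ08}, for completely splittable and some two-part partitions \cite{Dan09}, and for hooks \cite{DG14}.

We borrow several ideas. The study of $D^\lambda$ through tilting modules goes back to Donkin, Erdmann and Mathieu \cite{Don93,Erd94,Mat96}. Our minimal differential modules are an ungraded version of minimal tilting complexes, for which see \cite{Gru23}. Restricting tensor powers to elementary abelian groups also underlies the higher Frobenius functors of Coulembier--Flake \cite{CF24}. Basic spin modules are classical \cite{Ben88}, and the statistic in Section \ref{sec:vertices} is, up to normalization, the spin of ribbon tableaux from \cite{LLT97}.

\section{The calculus of multiplicity spaces}\label{sec:calculus}

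Let $G$ be $\GL_\ell$ or $\SL_2$ over $\K$, with vector representation $V$ and first Frobenius kernel $G_1$. All modules are finite-dimensional. We write $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ for the Weyl, induced and indecomposable tilting modules, and we refer to \cite{Jan03} for their basic properties. The twist $X^{(1)}$ is the pullback of $X$ along the map that raises matrix entries to the $p$th power. Twisting changes neither underlying vector spaces nor homomorphisms.

\begin{definition}
For a tilting module $M$, let $\Phi_\lambda(M)$ be the quotient of $\Hom_G(T(\lambda),M)$ by the subspace of maps that are not split injections.
\end{definition}

This is a $\K$-linear functor, and $\dim\Phi_\lambda(M)$ is the multiplicity of $T(\lambda)$ in $M$. The group $\Sy_n$ acts on $V^{\otimes n}$ by permuting the factors.

\begin{proposition}[See \cite{Don93,Erd94,Mat96}]\label{prop:SW}
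Let $\lambda$ be a partition of $n$ with at most $\dim V$ parts. Then $\Phi_\lambda(V^{\otimes n})\cong D^\lambda$ if $\lambda$ is $p$-regular, and $\Phi_\lambda(V^{\otimes n})=0$ otherwise.\qed
\end{proposition}

\subsection{The group \texorpdfstring{$\SL_2$}{SL2} in characteristic two}

Until the end of Section \ref{sec:proofA} we take $p=2$ and $G=\SL_2$. For $v\geq1$ put $T_v=T(v-1)$, let $\Phi_v$ be the corresponding functor, and set
\[
D(n,v)=\Phi_v(V^{\otimes n}),\qquad d(n,v)=\dim D(n,v).
\]
Thus $D^{(a,b)}=D(a+b,a-b+1)$, and
\begin{equation}\label{eq:nonzero}
d(n,v)\neq0\iff
\big(v\equiv n+1\bmod 2\text{ and }2\leq v\leq n+1\big)\text{ or }(n,v)=(0,1).
\end{equation}

A module is \emph{even} or \emph{odd} if all its weights are. Every module splits canonically into an even and an odd part. Since $V$ is the Steinberg module, $X\mapsto V\otimes X^{(1)}$ is an equivalence from all modules to odd modules \cite[II.10.5]{Jan03}. Put $A=V\otimes V=T_3$. Donkin's formula \cite[Proposition 2.1]{Don93} says that
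\[
T_{2u}\cong V\otimes T_u^{(1)},\qquad T_{2u+1}\cong A\otimes T_u^{(1)}\qquad(u\geq1).
\]
Hence, naturally in the tilting module $X$,
\begin{equation}\label{eq:donkin}
\Phi_{2u}(V\otimes X^{(1)})\cong\Phi_u(X)\cong\Phi_{2u+1}(A\otimes X^{(1)}).
\end{equation}

\begin{example}\label{ex:small}
We have $V^{\otimes3}\cong T_4\oplus T_2^{\oplus2}$ and $V^{\otimes5}\cong T_6\oplus T_4^{\oplus4}\oplus T_2^{\oplus4}$, while
\[
V^{\otimes4}\cong T_5\oplus T_3^{\oplus2}\cong A\otimes(V\oplus\K^2)^{(1)}.
\]
\end{example}

\begin{definition}
For an even module $N$, define $R(N)$ by $V\otimes N\cong V\otimes R(N)^{(1)}$.
\end{definition}

The functor $R$ is exact and preserves tilting modules. The weights of $R(N)$ are the halves of the weights of $N$, with the same multiplicities. Using the single factor $V$ repeatedly, we get an isomorphism
\begin{equation}\label{eq:R}
V\otimes N_1\otimes\dots\otimes N_s\cong V\otimes\big(R(N_1)\otimes\dots\otimes R(N_s)\big)^{(1)},
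\end{equation}
natural in each of the even modules $N_t$.

Let $\ee,\ff\in\End_\K(A)$ be the actions of the Chevalley generators, and let $\eps=1+(1\,2)$. The next lemma is a coarse form of the description of morphisms between tilting modules in \cite{TW21}, and it can be proved directly.

\begin{lemma}[Morphisms]\label{lem:morphisms}
We have $\ee^2=\ff^2=0$ and $\ee\ff=\ff\ee=\eps$, and the span of $\ee,\ff$ is isomorphic to $V^{(1)}$. Every endomorphism of $A\otimes C^{(1)}$ has the form
\[
\delta=1\otimes\delta_0+\ee\otimes\delta_++\ff\otimes\delta_-+\eps\otimes\delta_2,
\]
where $\delta_0,\delta_2\in\End_G(C)$, and $c\mapsto\ee\otimes\delta_+c+\ff\otimes\delta_-c$ is a homomorphism $C\to V\otimes C$. If $C$ is even or odd, then $\delta_\pm=0$.
\end{lemma}

\begin{proof}
The relations are checked on a weight basis $v_\pm\otimes v_\pm$. The Cartan element acts as zero on $A$, so $G_1$ acts through the commutative algebra $\Lambda=\K[\ee,\ff]/(\ee^2,\ff^2)$. The module $A$ is free over $\Lambda$ on the generator $v_+\otimes v_-$, whence $\End_{G_1}(A)=\Lambda$. Under conjugation $G$ fixes $1$ and $\eps$. It also preserves the span of $\ee,\ff$, which is the image of the Lie algebra and has weights $\pm2$. Now take $G$-invariants in $\Lambda\otimes\End_\K(C)^{(1)}$.
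\end{proof}

\subsection{Differential modules}

For a square-zero operator $x$ on a vector space $M$, write $H(M,x)=\ker x/\operatorname{im}x$. Its dimension is the number of Jordan blocks of size one.

\begin{definition}
A \emph{differential module} is a tilting module $M$ together with $x\in\End_G(M)$ such that $x^2=0$. We put $h_v(M)=\dim H(\Phi_v(M),\Phi_v(x))$. We call $M$ \emph{minimal} if $\Phi_v(x)=0$ for all $v$. We call it \emph{contractible} if it is isomorphic to some $T\oplus T$, with $x$ mapping the first copy identically to the second. We write $M\simeq M'$ if $M$ and $M'$ become isomorphic after adding contractible summands.
\end{definition}

Tensor products carry the differential $x\otimes1+1\otimes x'$, and homology satisfies the K\"unneth formula. Contractible modules stay contractible under additive functors and under tensoring with differential modules. So these operations respect $\simeq$. The numbers $h_v(M)$ and the $G$-module $H(M)$ depend only on the class of $M$ under $\simeq$.

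\begin{lemma}[Cancellation]\label{lem:cancel}
Every differential module $M$ is the direct sum of a contractible and a minimal one. The underlying module of the minimal part is $\bigoplus_vT_v^{\oplus h_v(M)}$.
\end{lemma}

\begin{proof}
If $\Phi_v(x)\neq0$, then there are $i\colon T_v\to M$ and $q\colon M\to T_v$ with $qxi=1$. The maps $(i,xi)\colon T_v\oplus T_v\to M$ and $(qx,q)\colon M\to T_v\oplus T_v$ commute with the differentials, and their composite is unitriangular. So a contractible summand splits off. The first claim follows by induction, and the second is immediate from minimality.
\end{proof}

\subsection{Rank varieties}

Let $E$ be an elementary abelian $2$-group with basis $g_1,\dots,g_r$, and put $x_\alpha=\sum_i\alpha_i(g_i-1)$ for $\alpha\in\K^r$. The \emph{rank variety} of a non-zero $\K E$-module $D$ is
\[
\rv_E(D)=\{\alpha\in\K^r\mid H(D,x_\alpha)\neq0\}.
\]
We use the following results of Carlson and Alperin--Evens \cite{Car83,AE81}, see also \cite[Chapter 5]{Ben91}. The variety $\rv_E(D)$ is closed, its dimension is the complexity of $D$, and $\rv_E(D\otimes D')=\rv_E(D)\cap\rv_E(D')$. The complexity of a module for a finite group is the largest complexity of a restriction to an elementary abelian subgroup.

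The word \emph{generic} means ``on a dense open set''. The function $\alpha\mapsto\dim H(D,x_\alpha)$ is upper semicontinuous, so its value at any one point bounds its generic value from above.

An elementary abelian subgroup of $\Sy_n$ lies in the product of its images on its orbits, and each image acts regularly. An orbit of size $2^r$ contributes at most $r$ to the rank, and $r\leq2^{r-1}$ with equality only for $r=1,2$. Thus the subgroups of rank $w$ in $\Sy_{2w}$ are the conjugates of $E_4^{\,m}\times E_2^{\,j}$ with $2m+j=w$.

\section{Generic Jordan types and complexities}\label{sec:proofA}

For $E\leq\Sy_n$, let $h(E,v)$ be the generic value of $\dim H(D(n,v),x_\alpha)$. It is non-zero exactly when $\rv_E(D(n,v))$ is the whole space.

\begin{theorem}[Generic Jordan types]\label{thm:jordan}
Let $u\geq1$.
\begin{enumerate}
\item[(a)] For $n=2w\geq2$ and $E=E_2^{\,w}$ we have $h(E,2u+1)=d(w-1,u)$.
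\item[(b)] For $n=4m\geq8$ and $E=E_4^{\,m}$ we have $h(E,3)=0$ and
\[
h(E,4u+1)=d(m-1,u),\qquad h(E,4u+3)=2\,d(m-2,u).
\]
\item[(c)] For $n=2w=4m+2j$ with $j\geq1$ and $E=E_4^{\,m}\times E_2^{\,j}$, we have $h(E,2u+1)=0$ if $w-u$ is odd.
\end{enumerate}
\end{theorem}

We first deal with the modules $D(n,2)$ and $D(n,3)$, since one of them enters the proof. We then prove Theorem \ref{thm:jordan} and deduce Theorem \ref{thm:A}.

\subsection{Basic spin modules}

Let $U_n\subset\K^n$ be the space of vectors with coordinate sum zero, with the quadratic form $Q(y)=\sum_{i<j}y_iy_j$. Its polarization on $U_n$ is the dot product. Let $u_{ij}$ be the sum of the $i$th and $j$th standard vectors. Then $(i\,j)\mapsto u_{ij}$ defines a surjection from $\K\Sy_n$ to the Clifford algebra $\Cl(U_n)$.

For odd $n$ this is a matrix algebra of degree $2^{(n-1)/2}$. For even $n$ we have $\Cl(U_n)=\Cl(U_{n-1})\otimes\K[z]$, where $z=(1,\dots,1)$ and $z^2=n/2$. In both cases there is a unique simple module $S_n$, and for even $n$ the element $z$ acts on it as $n/2$.

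We have $S_n\cong D(n,2)$ for odd $n$ and $S_n\cong D(n,3)$ for even $n$, see \cite{Ben88}. Here is a quick check. The elements $1+u_{i,i+1}$ satisfy the relations of the Temperley--Lieb algebra $\End_G(V^{\otimes n})$, see \cite[Section 2]{TW21}, so $S_n\cong D(n,v)$ for some $v\geq2$. Put $b=\lfloor(n-1)/2\rfloor$. The product $\prod_{t\leq b}(1+u_{2t-1,2t})$ is non-zero in the simple algebra $\Cl(U_{2b+1})$, so it is non-zero on $S_n$. On $V^{\otimes n}$ the corresponding operator factors through $V^{\otimes(n-2b)}$, which forces $v\leq n-2b+1\leq3$.

Now let $z_1=u_{12}+u_{34}$. It has square zero and commutes with $u_{12}$ and $u_{13}$. Since $(1\,2)(3\,4)$ maps to $u_{12}(u_{12}+z_1)=1+u_{12}z_1$, and similarly for $(1\,3)(2\,4)$, the element $x_{(\alpha,\beta)}\in\K E_4$ maps to
\begin{equation}\label{eq:clifford}
yz_1,\qquad\text{where }y=\alpha u_{12}+\beta u_{13}\text{ and }y^2=\alpha^2+\alpha\beta+\beta^2.
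\end{equation}

\begin{lemma}\label{lem:five}
If $\alpha^2+\alpha\beta+\beta^2\neq0$, then $H(D(5,2),x_{(\alpha,\beta)})=0$.
\end{lemma}

\begin{proof}
The element $y$ is invertible and commutes with $z_1$. The homology of $z_1$ vanishes because $z_1u_{15}+u_{15}z_1=1$.
\end{proof}

\begin{proposition}[Spin modules]\label{prop:spin}
Let $m=\lfloor n/4\rfloor$. Then $c(S_n)=m$ for odd $n$, and $c(S_n)=m+1$ for even $n$.
\end{proposition}

\begin{proof}
\emph{Lower bounds.} Take $E=E_4^{\,m}$, with one more factor $E_2$ if $n\equiv2\bmod4$. Let $y_t$ and $z_t$ be the elements of \eqref{eq:clifford} for the $t$th four-group. Choose $\gamma\in\K$, with $\gamma=0$ if $n$ is odd. Consider the points $\alpha$ at which $y_t^2=\gamma^2$ for all $t$, and at which the coordinate of $E_2$, if present, is $\gamma$. As $\gamma$ varies, they form a variety of dimension $m$ for odd $n$, and of dimension $m+1$ for even $n$.

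On $S_n$, the sum $\sum_tz_t$ acts as zero if $n\equiv0\bmod4$, and as $1+u_{n-1,n}$ if $n\equiv2\bmod4$. So in all cases $x_\alpha$ acts as $\sum_t(y_t+\gamma)z_t$, and $(y_t+\gamma)^2=0$.

The vectors $u_{12},u_{13}$ generate a $2\times2$ matrix algebra, and the same holds for each four-group. These $m$ algebras commute with each other and with all $z_t$. Hence $S_n=(\K^2)^{\otimes m}\otimes S'$, where the $z_t$ act on $S'$ as commuting nilpotent operators. Choose $0\neq s_t\in\K^2$ killed by $y_t+\gamma$, and choose $s'\in S'\setminus\sum_tz_tS'$. Then $s_1\otimes\dots\otimes s_m\otimes s'$ lies in the kernel of $x_\alpha$ but not in its image. So $\alpha\in\rv_E(S_n)$.

\emph{Upper bound for odd $n$.} Let $E$ be a product of regular groups $E^{(t)}$ on orbits of sizes $2^{r_t}\geq2$. For $v\geq2$ the module $T_v\otimes X$ is projective over $G_1$, so it has no trivial summand. Therefore $\Phi_1$ commutes with tensor products. Since $E$ has a fixed point, \eqref{eq:R} and \eqref{eq:donkin} show that $S_n$ restricts to a sum of copies of the outer tensor product of the modules $S_{2^{r_t}+1}$. Its rank variety is the product of theirs.

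Each factor of this product is a proper subvariety of $\K^{r_t}$. For $r_t=1$ this holds because $S_3$ is projective. For $r_t\geq2$, restrict to a four-group inside $E^{(t)}$. By the same argument the module becomes a tensor power of $S_5$, and Lemma \ref{lem:five} applies. Thus $\dim\rv_E(S_n)\leq\sum_t(r_t-1)\leq\sum_t2^{r_t}/4\leq n/4$.

\emph{Upper bound for even $n$.} By dimensions, the restriction of $S_{n+1}$ to $\Sy_n$ is an extension of $S_n$ by itself. For every $\K\Sy_n$-module $L$ this gives
\[
\dim\Ext^{i+1}(S_n,L)\leq\dim\Ext^i(S_n,L)+\dim\Ext^{i+1}(S_{n+1},L).
\]
Hence $c(S_n)\leq c(S_{n+1})+1=m+1$.
\end{proof}

\subsection{A single orbit}

The groups $E_2$ and $E_4$ give the differential modules
\[
N(\alpha)=(A,\alpha\eps),\qquad N(\alpha,\beta)=(V^{\otimes4},x_{(\alpha,\beta)}).
\]
For the groups in Theorem \ref{thm:jordan}, $(V^{\otimes n},x_\alpha)$ is a tensor product of these. We call $(\alpha,\beta)$ \emph{good} if $\alpha\beta(\alpha+\beta)(\alpha^2+\alpha\beta+\beta^2)\neq0$.

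\begin{lemma}[Halving an orbit]\label{lem:orbit}\leavevmode
\begin{enumerate}
\item[(a)] If $\alpha\neq0$, then $H(N(\alpha))$ is two-dimensional with weights $\pm2$, and $R(N(\alpha))\simeq(V,0)$.
\item[(b)] If $(\alpha,\beta)$ is good, then $H(N(\alpha,\beta))$ is two-dimensional with weights $\pm4$, and $R(N(\alpha,\beta))\simeq N(\gamma)$ for some $\gamma\neq0$. Every $\gamma\neq0$ arises from a good pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim is clear. By \eqref{eq:donkin} we have $\Phi_u(R(A))=D(3,2u)$. This module is projective for $u=1$, trivial for $u=2$ and zero otherwise. Now apply Lemma \ref{lem:cancel}.

(b) The group $E_4$ acts trivially on the weight spaces $\pm4$ of $V^{\otimes4}$, and regularly on the weight spaces $\pm2$. The zero weight space is the sum of three permutation modules on two points. On these, $x_{(\alpha,\beta)}$ acts as $\alpha$, $\beta$ and $\alpha+\beta$ times a non-zero operator. This proves the first claim.

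Next, $\Phi_u(R(V^{\otimes4}))=D(5,2u)$. For $u=1$ the homology vanishes by Lemma \ref{lem:five}. For $u=2$ it vanishes because $D^{(4,1)}$ restricts to the regular module of $E_4$. For $u=3$ the module is trivial. So the minimal part is $A$, and its differential is $\gamma\eps$ for some $\gamma$. As $R$ is exact, the homology has dimension two, so $\gamma\neq0$. Scaling $(\alpha,\beta)$ scales $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jordan}(c)]
Set the coordinate of the last factor $E_2$ to zero, and let all other parameters be non-zero or good. The last two factors $V$ then carry no differential, and one of them can be used in \eqref{eq:R}. Lemma \ref{lem:orbit} gives
\begin{equation}\label{eq:special}
(V^{\otimes n},x_\alpha)\simeq A\otimes\big(N(\gamma_1)\otimes\dots\otimes N(\gamma_m)\otimes V^{\otimes(j-1)}\big)^{(1)}.
\end{equation}
The underlying module on the right is $A\otimes(V^{\otimes(w-1)})^{(1)}$. By \eqref{eq:donkin} and semicontinuity,
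\begin{equation}\label{eq:upper}
h(E,2u+1)\leq d(w-1,u).
\end{equation}
This is zero if $w-u$ is odd.
\end{proof}

\subsection{Products of transpositions}

Write $M_\alpha=N(\alpha_1)\otimes\dots\otimes N(\alpha_w)$ for $\alpha\in\K^w$. The following statement contains Theorem \ref{thm:jordan}(a).

\begin{proposition}\label{prop:transp}
Let $w\geq1$ and $Y=V^{\otimes(w-1)}$. For generic $\alpha$, the minimal part of $M_\alpha$ is $(A\otimes Y^{(1)},\eps\otimes\theta)$ for some $\theta\in\End_G(Y)$.
\end{proposition}

\begin{proof}
All summands of $V^{\otimes2w}$ have the form $T_{2u+1}$ with $u\geq1$. By \eqref{eq:upper} and Lemma \ref{lem:cancel}, the minimal part is therefore $A\otimes C^{(1)}$, where $C$ is isomorphic to a direct summand of $Y$. By Lemma \ref{lem:morphisms} its differential is $1\otimes\delta_0+\eps\otimes\theta$.

By the K\"unneth formula, $H(M_\alpha)$ has dimension $2^w$ and all its weights are congruent to $2w$ modulo $4$. The weight spaces of $A\otimes C^{(1)}$ in this class add up to $(A_2\oplus A_{-2})\otimes C$, where $A_{\pm2}$ are the weight lines of $A$. The differential acts there as $1\otimes\delta_0$. Hence $\dim H(C,\delta_0)=2^{w-1}=\dim Y$. This forces $C\cong Y$ and $\delta_0=0$.
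\end{proof}

\begin{lemma}[A hypersurface]\label{lem:hyper}
Let $2\leq u<w$ with $w-u$ odd. Then the rank variety of $D(2w,2u+1)$ for $E_2^{\,w}$ has dimension $w-1$.
\end{lemma}

\begin{proof}
It is a proper subvariety by Theorem \ref{thm:jordan}(a). It suffices to find, for generic $\alpha\in\K^{w-1}$, a scalar $t$ such that $(t,\alpha)$ lies in it. Put $Y=V^{\otimes(w-2)}$. By Proposition \ref{prop:transp}, for every $t$ we have
\[
M_{(t,\alpha)}\simeq\big(A\otimes A\otimes Y^{(1)},\ t\eps\otimes1\otimes1+1\otimes\eps\otimes\theta\big).
\]
We claim that the tensor product of maps induces an isomorphism
\[
\Phi_3(A\otimes A)\otimes\Phi_u(Y)\longrightarrow\Phi_{2u+1}(A\otimes A\otimes Y^{(1)}).
\]
Indeed, $A\otimes A=T_5\oplus T_3^{\oplus2}$. The summand $T_5$ contributes $\Phi_u(V\otimes Y)$ to the right side, and this is zero by parity. The non-invertible endomorphisms of $T_3$ are the multiples of $\eps$, and $\eps\otimes1$ is nilpotent on $T_{2u+1}$. So the map is well-defined, and it is bijective by \eqref{eq:donkin}.

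The normal $2$-subgroup $E_4$ of $\Sy_4$ acts trivially on the two-dimensional simple module $\Phi_3(A\otimes A)$. Therefore $\eps\otimes1$ and $1\otimes\eps$ induce the same operator $\bar\eps$ on it, of rank at most one. The differential becomes $\bar\eps\otimes(t+\Phi_u(\theta))$. By \eqref{eq:nonzero} we have $\Phi_u(Y)\neq0$, so we can take $t$ to be an eigenvalue of $\Phi_u(\theta)$. Then the rank of the differential is less than half the dimension of the space, and the homology is non-zero.
\end{proof}

\subsection{Products of four-groups}

\begin{proof}[Proof of Theorem \ref{thm:jordan}(b)]
Let $M=N(\alpha_1,\beta_1)\otimes\dots\otimes N(\alpha_m,\beta_m)$ with $m\geq2$.

\emph{Step 1: the upper bound.} Set the last pair to zero and let the others be good. By \eqref{eq:R}, Lemma \ref{lem:orbit}(b) and Example \ref{ex:small},
\[
M\simeq A\otimes\big((V\oplus\K^2)\otimes M_\gamma\big)^{(1)},
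\]
and we can arrange that $\gamma\in\K^{m-1}$ is generic. Now $V\otimes M_\gamma\simeq V\otimes(V^{\otimes(m-1)})^{(1)}$ by \eqref{eq:R} and Lemma \ref{lem:orbit}(a), while $M_\gamma$ is described by Proposition \ref{prop:transp}. So at this point
\[
h_3(M)=0,\qquad h_{4u+1}(M)=d(m-1,u),\qquad h_{4u+3}(M)=2\,d(m-2,u).
\]

From now on let all parameters be generic, and in particular good. By semicontinuity, the minimal part of $M$ is $(A\otimes C^{(1)},\delta)$, where
\[
C_\odd=V\otimes Y^{(1)},\qquad C_\even=A\otimes Z^{(1)}.
\]
Here $Y$ is a summand of $V^{\otimes(m-1)}$, and $Z$ is a summand of $(V^{\otimes(m-2)})^{\oplus2}$. It remains to prove that $\dim Y\geq2^{m-1}$ and $\dim Z\geq2^{m-1}$. We will use that $H(M)$ has dimension $2^m$, with all weights congruent to $4m$ modulo $8$.

\emph{Step 2: a three-term complex.} Filter $A$ by $A\supset\ee A+\ff A\supset\eps A\supset0$, with quotients $\K$, $V^{(1)}$ and $\K$. By Lemma \ref{lem:morphisms}, $\delta$ preserves the induced filtration of $A\otimes C^{(1)}$ and acts by $\delta_0$ on the quotients. Put $\bar C=H(C,\delta_0)$. The first page of the spectral sequence is the twist of a complex of $G$-modules
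\begin{equation}\label{eq:three}
\bar C\xrightarrow{\ \iota\ }V\otimes\bar C\xrightarrow{\ \pi\ }\bar C,
\end{equation}
where $\iota(c)=\ee\otimes\delta_+c+\ff\otimes\delta_-c$, $\pi(\ee\otimes c)=\delta_-c$ and $\pi(\ff\otimes c)=\delta_+c$. In terms of the self-duality of $V$, these formulas say that
\begin{equation}\label{eq:mates}
\pi=(\mathrm{ev}\otimes1)(1\otimes\iota),\qquad\iota=(1\otimes\pi)(\mathrm{coev}\otimes1).
\end{equation}
The only later differential goes from the first term to the third. We draw two conclusions.
\begin{enumerate}
\item[(i)] All weights of $\ker\pi/\operatorname{im}\iota$ are congruent to $2m$ modulo $4$.
\item[(ii)] The weight spaces in this class, taken over all three terms of \eqref{eq:three}, have total dimension at least $2^m$.
\end{enumerate}

\emph{Step 3: the odd part.} We have $\bar C_\odd=V\otimes\bar Y^{(1)}$ for a subquotient $\bar Y$ of $Y$. By (i), the odd part of \eqref{eq:three} is exact in the middle. Under the equivalence $X\mapsto V\otimes X^{(1)}$ it corresponds to an exact sequence
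\[
\bar Y\xrightarrow{\ \varphi\ }W\xrightarrow{\ \psi\ }\bar Y,\qquad W=R(\bar C_\even).
\]
So the weights of $W$, like those of $\bar Y$, are congruent to $m-1$ modulo $2$. The weights of $\bar C_\even$ are then all congruent to $2m+2$ modulo $4$.

This has two consequences. First, $G_1$ acts trivially on $\bar C_\even$, so that $\bar C_\even=W^{(1)}$. Second, the weight spaces of $C_\even$ in this class add up to $(A_2\oplus A_{-2})\otimes Z$, so that
\begin{equation}\label{eq:WZ}
\dim W\leq2\dim Z.
\end{equation}

\emph{Step 4: the even part.} By \eqref{eq:mates}, the even part of \eqref{eq:three} is
\[
W^{(1)}\xrightarrow{\ \mathrm{coev}\otimes\psi\ }A\otimes\bar Y^{(1)}\xrightarrow{\ \mathrm{ev}\otimes\varphi\ }W^{(1)}.
\]
Weights congruent to $2m$ modulo $4$ occur only in $(A_2\oplus A_{-2})\otimes\bar Y$. By (ii) we get $\dim Y\geq\dim\bar Y\geq2^{m-1}$.

The rest of the middle term is $A_0\otimes\bar Y$, where $A_0$ is the zero weight space. The maps $\mathrm{coev}$ and $\mathrm{ev}$ form a short exact sequence $0\to\K\to A_0\to\K\to0$. So the homology at $A_0\otimes\bar Y$ has dimension $\dim\operatorname{coker}\psi+\dim\ker\varphi$, and it vanishes by (i). Thus $\varphi$ is injective and $\psi$ is surjective. As $\psi\varphi=0$, we get $\dim W\geq2\dim\bar Y\geq2^m$. Now \eqref{eq:WZ} gives $\dim Z\geq2^{m-1}$.
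\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Put $v=a-b+1$ and $D=D(n,v)$. Proposition \ref{prop:spin} covers $v=2,3$, so let $v\geq4$. Recall that $c(D)\leq w$.

Suppose that $n$ is odd, so that $v=2u$ with $u\geq2$. Then $n-2w\in\{1,3\}$ and $w=u-1+2\lfloor b/2\rfloor$, so $d(w,u)\neq0$. The module $V^{\otimes(n-2w)}$ has $V$ as a summand. If all $\alpha_i$ are non-zero, then $V\otimes M_\alpha\simeq V\otimes(V^{\otimes w})^{(1)}$ with zero differential. Hence $\dim H(D,x_\alpha)\geq d(w,u)>0$, and $c(D)=w$.

Suppose that $n=2w$, so that $v=2u+1$ with $u=w-b\geq2$. If $b$ is even, then $d(w-1,u)\neq0$, and $c(D)=w$ by Theorem \ref{thm:jordan}(a).

Finally let $n=2w$ and let $b$ be odd. By Lemma \ref{lem:hyper} we have $c(D)\geq w-1$. Moreover, $c(D)=w$ if and only if $h(E,v)\neq0$ for some $E$ of rank $w$. By Theorem \ref{thm:jordan}(c), this requires $n=4m$ and $E=E_4^{\,m}$. In that case $m\geq2$, and $v=4u'+3$ with $u'=m-(b+1)/2\geq1$. By Theorem \ref{thm:jordan}(b) and \eqref{eq:nonzero}, we have $h(E,v)\neq0$ if and only if $b\equiv1\bmod4$ and either $u'\geq2$ or $m=2$. The case $u'=1$ is the case $a-b=6$, and there $m=2$ means $b=1$. So $c(D)=w$ exactly when $(a,b)$ is not deficient.\qed

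\section{Vertices in odd characteristic}\label{sec:vertices}

Let $p$, $\ell$ and $\lambda\vdash n$ be as in Theorem \ref{thm:B}, and let $G=\GL_\ell$. Let $\kappa$ be the $p$-core of $\lambda$ and $w$ its weight. We may assume that $w\geq1$. Let $\mathcal{B}$ be the set of partitions of $n$ with core $\kappa$ and at most $\ell$ parts.

The \emph{beads} of a partition $\mu$ are the numbers $\beta_i=\mu_i+\ell-i$ for $1\leq i\leq\ell$. If $\mu$ has core $\kappa$, then its beads are distinct modulo $p$, and we put
\[
l(\mu)=\sum_{i<j}\lfloor(\beta_i-\beta_j)/p\rfloor.
\]
The beads of $\kappa$ lie in $\{0,\dots,p-1\}$. Hence $l(\kappa)=0$ and $T(\kappa)=\nabla(\kappa)$, and this module is a summand of $V^{\otimes|\kappa|}$. For $\mu\in\mathcal{B}$ set $r(\mu)=w(\ell-1)-l(\mu)$.

\subsection{Counting ribbons}

\begin{lemma}[Top extensions]\label{lem:ribbon}
Let $X=(V^{(1)})^{\otimes w}\otimes\nabla(\kappa)$ and $\mu\in\mathcal{B}$. Then $\Ext^i_G(\Delta(\mu),X)$ vanishes for $i>r(\mu)$ and is one-dimensional for $i=r(\mu)$.
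\end{lemma}

\begin{proof}
Let $\nu$ have core $\kappa$ and at most $\ell$ parts. By the tensor identity, $V^{(1)}\otimes\nabla(\nu)$ is an iterated extension, in the derived category, of $\ell$ objects. They are the derived inductions from the Borel subgroup of the weights obtained by adding $p$ to one coordinate of $\nu$.

Such an addition moves a bead from $\beta$ to $\beta+p$. Let $\nu'$ be the resulting partition, and let the \emph{height} $\hgt$ of the move be the number of beads between $\beta$ and $\beta+p$. Sorting the beads takes $\hgt$ simple reflections, and each exchanges two beads at distance less than $p$. By \cite[II.5.4]{Jan03} and Kempf vanishing, the derived induction is $\nabla(\nu')[-\hgt]$.

It follows that $X$ is an iterated extension of shifted induced modules. There is one for each sequence of $w$ moves starting at $\kappa$, placed in the degree given by the total height. Only the sequences ending at $\mu$ contribute to $\Ext_G^*(\Delta(\mu),X)$, and each contributes a line.

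Suppose that a move has $s$ beads below $\beta$ and $f$ beads above $\beta+p$. Then $l(\nu')-l(\nu)=s-f$, so
\[
\hgt=\ell-1-s-f=\ell-1-\big(l(\nu')-l(\nu)\big)-2f.
\]
The total height of a sequence ending at $\mu$ is thus $r(\mu)-2\sum f$. All these degrees have the same parity, so nothing cancels. The degree $r(\mu)$ is attained when each moved bead lands on top. Exactly one sequence has this property: read backwards from $\mu$, it always lowers the top bead. This is possible because the top bead is at least $p$ as long as the weight is positive.
\end{proof}

\begin{lemma}[Top multiplicities]\label{lem:top}
Let $C$ be a bounded complex whose terms are sums of summands of $V^{\otimes n}$. Suppose that $H^i\Hom_G(\Delta(\mu),C)=0$ for all $\mu\in\mathcal{B}$ and $i>r(\mu)$. Then
\[
H^i\Phi_\mu(C)\cong H^i\Hom_G(\Delta(\mu),C)\qquad\text{for all }\mu\in\mathcal{B}\text{ and }i\geq r(\mu).
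\]
\end{lemma}

\begin{proof}
Linear functors on these tilting modules are modules over a finite-dimensional algebra. The simple ones are the $\Phi_\nu$, and the multiplicity of $\Phi_\nu$ in a functor is the dimension of its value at $T(\nu)$. The inclusion $\Delta(\mu)\subset T(\mu)$ makes $\Hom_G(\Delta(\mu),-)$ a quotient of $\Hom_G(T(\mu),-)$, whose head is $\Phi_\mu$. So there is an exact sequence
\[
0\to\Psi\to\Hom_G(\Delta(\mu),-)\to\Phi_\mu\to0.
\]
Each composition factor $\Phi_\nu$ of $\Psi$ satisfies $\nu\neq\mu$ and $(T(\nu):\nabla(\mu))\neq0$. By strong linkage \cite[II.6]{Jan03}, we have $\nu\in\mathcal{B}$ and $l(\nu)>l(\mu)$. Descending induction on $l(\mu)$ gives $H^i\Psi(C)=0$ for $i\geq r(\mu)$, and the long exact sequence finishes the proof.
\end{proof}

\subsection{One period of a Tate resolution}

Let $P_\bullet$ be the minimal complete resolution of the trivial $\K\Sy_p$-module. The Brauer tree of the principal block is a line with $p-1$ edges, whose end edges are $\K$ and $\sgn$. So $P_\bullet$ has period $2p-2$, and the image of $P_j\to P_{j-1}$ is $\sgn$ whenever $j\equiv p-1\bmod(2p-2)$. Let $P'$ be the segment
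\[
P_{p-2}\to P_{p-3}\to\dots\to P_{1-p}.
\]

\begin{lemma}[Splitting]\label{lem:split}
Let $U$ be a $\K\Sy_p$-module that is killed by $\sum_g\sgn(g)g$. Then, for $j\equiv p-1\bmod(2p-2)$, the map $\Hom_{\Sy_p}(P_{j-1},U)\to\Hom_{\Sy_p}(P_j,U)$ is zero. This applies to $U=V^{\otimes p}$. The cohomology of $\Hom_{\Sy_p}(P',V^{\otimes p})$ is $V^{(1)}$ in degrees $-1$ and $0$, and zero elsewhere.
\end{lemma}

\begin{proof}
The module $P_{j-1}$ is the injective hull of $\sgn$, and the antisymmetrizer does not kill it. So no map $P_{j-1}\to U$ is injective, and every such map kills the socle. This proves the first claim, and the second follows from $\ell<p$.

The cohomology in question is therefore the Tate cohomology of $V^{\otimes p}$ in degrees $1-p,\dots,p-2$. As an $\Sy_p$-module, $V^{\otimes p}$ is a sum of trivial and projective modules, so only the degrees $-1$ and $0$ occur in this range. There we get the kernel and the cokernel of the norm map from coinvariants to invariants, and both are $V^{(1)}$.
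\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Let $B=\Sy_p^w$ be the base group of $N=\Sy_p\wr\Sy_w$. The group $N$ acts on the complex $(P')^{\otimes w}$, with Koszul signs. For a $\K N$-module $U$ put
\[
F(U)=H^{r(\lambda)}\Hom_B\big((P')^{\otimes w},U\big).
\]
This is a $\K N$-module. The construction is linear and functorial for $B$-linear maps $\theta$, and $F(g\theta g^{-1})=gF(\theta)g^{-1}$ for $g\in N$.

By Proposition \ref{prop:SW}, $M=\Phi_\lambda(V^{\otimes pw}\otimes T(\kappa))$ is a summand of the restriction of $D^\lambda$ to $N$. Since $(P')^{\otimes w}$ consists of projective $\K B$-modules, we have
\[
\Hom_B\big((P')^{\otimes w},M\big)\cong\Phi_\lambda(C),\qquad C=\Hom_{\Sy_p}(P',V^{\otimes p})^{\otimes w}\otimes T(\kappa).
\]
By Lemma \ref{lem:split}, the cohomology of $C$ lies in degrees at most $0$. It consists of sums of copies of the module $X$ of Lemma \ref{lem:ribbon}, and $H^0(C)=X$. The terms of $C$ are tilting, so $\Hom_G(\Delta(\mu),C)$ computes derived homomorphisms. Lemmas \ref{lem:ribbon} and \ref{lem:top} now give $\dim F(M)=1$.

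Let $M'$ be an indecomposable summand of $M$ with $\dim F(M')=1$, and let $Q\leq N$ be a vertex of $M'$. We show in two steps that $Q$ is a Sylow $p$-subgroup of $N$.

First, the antisymmetrizer of each factor of $B$ kills $M'$. By Lemma \ref{lem:split}, the complex $\Hom_B((P_{\geq0})^{\otimes w},M')$, which computes $H^*(B,M')$, splits into pieces. For each $w$-tuple of positive integers $j_t$, one piece is a copy of $\Hom_B((P')^{\otimes w},M')$ with degrees raised by $(2p-2)\sum_tj_t$. These pieces are not acyclic, so $M'$ has complexity at least $w$. Hence $Q$ contains an elementary abelian subgroup of rank $w$. As $p$ is odd, such a subgroup of $\Sy_{pw}$ is generated by $w$ disjoint $p$-cycles, and all $p$-cycles of $N$ lie in $B$. So $Q\cap B$ is a Sylow subgroup of $B$.

Second, by Higman's criterion the identity of $M'$ is the relative trace of a $QB$-linear endomorphism $\theta$. As $F(M')$ is one-dimensional, applying $F$ gives $1=[N:QB]\,F(\theta)$. So $p$ does not divide $[N:QB]$.

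Thus $Q$ is a Sylow $p$-subgroup of $N$, and hence of $\Sy_{pw}$. Some vertex of $D^\lambda$ contains $Q$, and every vertex lies in a defect group. This proves the theorem.\qed

\section{Closing remarks}

\subsection{The gap between weight and complexity}

By Theorem \ref{thm:A}, the difference $w-c(D^{(a,b)})$ is unbounded on the basic spin modules, and it is at most one on all other two-part simple modules. In the deficient case, a component of maximal dimension is the locus of eigenvalues found in Lemma \ref{lem:hyper}. We have not determined the components of smaller dimension.

\subsection{The hypothesis of Theorem \ref{thm:B}}

The condition on residues cannot simply be dropped.

\begin{example}
Let $p=3$ and $\lambda=(11,3)=(2)+3\cdot(3,1)$, with beads $12$ and $3$. The Specht module of $\lambda$ is simple, and so it is the Young module of $\lambda$. Its vertices are the Sylow $3$-subgroups of $\Sy_3^4$, see \cite{DL15}. They have index $3$ in the defect groups.
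\end{example}

We do not treat the vertices of general partitions with repeated residues.

\section*{Table of notation}

\begin{center}
\begin{tabular}{lp{10.3cm}}
\toprule
Symbol & Meaning\\
\midrule
$\Phi_\lambda$, $\Phi_v$ & multiplicity space of $T(\lambda)$, respectively of $T_v=T(v-1)$\\
$D(n,v)$, $d(n,v)$ & the two-part simple module $\Phi_v(V^{\otimes n})$ and its dimension\\
$A$, $\eps$ & the module $V\otimes V$ and its endomorphism $1+(1\,2)$\\
$R$ & the functor with $V\otimes N\cong V\otimes R(N)^{(1)}$\\
$\simeq$ & isomorphism up to contractible summands\\
$h_v(M)$ & multiplicity of $T_v$ in the minimal part of $M$\\
$h(E,v)$ & generic number of Jordan blocks of size one for $E$ on $D(n,v)$\\
$l(\mu)$, $r(\mu)$ & alcove length and top degree, Section \ref{sec:vertices}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
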